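\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tang}{\mathbf{T}}
\newcommand{\nor}{\mathbf{N}}

\keywords{Curve shortening flow, Ancient solutions, Rotating solitons, Intersection number}
\subjclass[2020]{53E10, 35K55, 35B08}
\title[Sharp length threshold for ancient CSF on $\sphere^2$]{The Sharp Length Threshold for Ancient Solutions to Curve Shortening Flow on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed, embedded ancient solution to the curve shortening flow on $\sphere^2$ whose length satisfies $\liminf_{t\to-\infty}L(t)/|t|<4a_*$ is an equator or a family of shrinking circles. Here $a_*>2$ is the least angular speed at which the rotating soliton through a pole stays in a hemisphere. The constant is optimal: for every $a\ge a_*$ we construct a solution with $L(t)=4a|t|+O(1)$. We also construct a solution which fills out the sphere as $t\to-\infty$, as conjectured by Huisken. The classification is obtained by counting intersections with a slowly rotating soliton, and the examples by twisting a great circle.
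\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\gamma_t=X(\sphere^1,t)$ be smooth, closed, embedded curves on the unit sphere $\sphere^2\subset\RR^3$, moving by the curve shortening flow
\begin{equation}
\label{eq:csf}
\frac{\partial X}{\partial t}=\kappa\nor ,
\end{equation}
where $\kappa\nor$ is the geodesic curvature vector. We write $L(t)$ for the length of $\gamma_t$. A solution is \emph{ancient} if it is defined for all sufficiently negative times. We call it \emph{round} if it is a fixed equator, or a family of concentric circles shrinking from an equator at $t=-\infty$. Bryan and Louie \cite{BL} proved that convex ancient solutions are round. We drop convexity and determine the exact rate of growth of $L$ at which other solutions appear.

The answer involves one constant. For $a>0$ let $Y_a$ be the curve through the north pole which moves under \eqref{eq:csf} by rotation about the vertical axis with angular speed $a$. Its height $z$, as a function of arc-length, is determined by
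\begin{equation}
\label{eq:ode}
z'=\tau,\qquad \tau'=a\tau\nu-z,\qquad \nu'=-a\tau^2,\qquad (z,\tau,\nu)(0)=(1,0,0).
\end{equation}
We define the \emph{critical speed}
\[
a_*=\inf\{a>0:\ Y_a\subset\{z>0\}\}.
\]
We will show that $2<a_*\le4/\sqrt3$. A rough numerical integration, which we do not use, gives $a_*\approx2.23$.

\begin{theorem}[Classification of Ancient Solutions]
\label{thm:main}
Let $\gamma_t$ be a closed, embedded ancient solution to the curve shortening flow on $\sphere^2$. If
\[
\liminf_{t\to-\infty}\frac{L(t)}{|t|}<4a_*,
\]
then $\gamma_t$ is round.
\end{theorem}

\begin{theorem}[Sharpness]
\label{thm:linear}
For every $a\ge a_*$ there is a closed, embedded solution, defined for all $t\in\RR$ and with uniformly bounded curvature, such that $L(t)=4a|t|+O(1)$ as $t\to-\infty$.
\end{theorem}

\begin{theorem}[Filling out the Sphere]
\label{thm:fill}
There is a closed, embedded solution, defined for all $t\in\RR$, which converges to the whole of $\sphere^2$ in Hausdorff distance as $t\to-\infty$. Its length is $(\pi+o(1))e^{-t}$.
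\end{theorem}

Thus the values taken by $\liminf L(t)/|t|$ on closed, embedded ancient solutions are exactly $\{0\}\cup[4a_*,\infty]$, and the value $0$ is taken only by round solutions. We do not classify the solutions at or above the threshold, nor do we decide whether $L(t)-4a_*|t|$ is bounded below on every solution which is not round.

The theorem of Bryan and Louie has higher dimensional versions \cite{HS,BIS}. On $\sphere^2$, the strongest earlier result we know of is due to Choi and Mantoulidis \cite[Corollary 1.3]{CM}, who replaced convexity by a uniform bound on $L$. We use their result in the last step of the proof of Theorem \ref{thm:main}. Directly after it they record Huisken's conjecture that some ancient solution fills out $\sphere^2$, which Theorem \ref{thm:fill} confirms. On a class of warped product cylinders, Goh and Lee \cite{GL} recently showed that $L(t)=o(\sqrt{|t|})$ forces a homotopically non-trivial ancient solution to have bounded length.

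In the plane, convex ancient solutions were classified in \cite{DHS,BLT}, and embedded ones of finite entropy in \cite{CSSZ}. Closed, embedded, non-convex examples were built from the Yin--Yang soliton in \cite{ZOKA,Ch}. Rotating solitons on the sphere were studied in \cite{HuSm,RT}, and the one through a pole also appears in \cite{RCS}. We are guided as well by an analogy with reaction-diffusion fronts. The linearisation of the flow at an equator is $u_t=u_{\theta\theta}+u$, which spreads at speed $2$. The inequality $a_*>2$ says that the minimal speed is not the linear one (compare \cite{HR}), and the solutions of Theorem \ref{thm:linear} resemble the entire solutions with two fronts of \cite{HN}.

Section \ref{sec:prelim} fixes notation and reduces the flow of a twisted great circle to a scalar equation. Section \ref{sec:solitons} describes $Y_a$ on either side of the critical speed. In section \ref{sec:spirals} we prove Theorems \ref{thm:linear} and \ref{thm:fill} using barriers for the scalar equation. Section \ref{sec:loss} contains the main estimate. A long embedded curve with bounded $\int\kappa^2$ winds around an equator and folds back at least twice, with each fold essentially confined to a hemisphere. For $a<a_*$ the soliton $Y_a$ cuts across that hemisphere, and counting intersections with it shows that each fold loses length at an average rate of nearly $2a$. Theorem \ref{thm:main} is deduced in section \ref{sec:round}.

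\section{Notation and Preliminaries}
\label{sec:prelim}

\subsection{Evolution of basic quantities}

Write $X=(x,y,z)$ and let $\theta$ be the longitude, so that the metric is $dz^2/(1-z^2)+(1-z^2)d\theta^2$. Along a curve with arc-length $s$, put $\tang=X_s$ and $\nor=X\times\tang$. Then $\tang_s=\kappa\nor-X$ and $\nor_s=-\kappa\tang$. The vertical components $\tau$ of $\tang$ and $\nu$ of $\nor$ satisfy $z^2+\tau^2+\nu^2=1$ and
\begin{equation}
\label{eq:frenet}
z_s=\tau,\qquad \tau_s=\kappa\nu-z,\qquad \nu_s=-\kappa\tau,\qquad \theta_s=\frac{\nu}{1-z^2}.
\end{equation}
Away from the poles, define an angle $\beta$ by $(\nu,\tau)=\sqrt{1-z^2}\,(\cos\beta,\sin\beta)$. Then \eqref{eq:frenet} gives
\begin{equation}
\label{eq:beta}
\beta_s=\kappa-z\theta_s .
\end{equation}
If a closed, embedded curve bounds $\Omega$, then $\nu\,ds=x\,dy-y\,dx$ and Stokes' theorem give
\begin{equation}
\label{eq:stokes}
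\Big|\int\nu\,ds\Big|=\Big|2\int_\Omega z\,dA\Big|\le2\pi .
\end{equation}

Under \eqref{eq:csf} we have
\begin{equation}
\label{eq:evol}
\partial_t\,ds=-\kappa^2ds,\qquad z_t=z_{ss}+z,\qquad \tau_t=\tau_{ss}+(\kappa^2+1)\tau .
\end{equation}
In particular $L'=-E$, where $E(t)=\int_{\gamma_t}\kappa^2ds$. The enclosed area satisfies $|\Omega|'=|\Omega|-2\pi$. By \cite{Ga,Gr}, a closed, embedded curve stays embedded, and either shrinks to a point in finite time or exists forever. So a curve which bisects the area of $\sphere^2$ exists forever.

\subsection{Twisted great circles}

For a smooth function $h(z)$ on $[-1,1]$, let
\[
\Gamma(h)=\{y\cos h(z)=x\sin h(z)\}\subset\sphere^2 .
\]
Away from the poles this is the set $\theta\equiv h(z)\pmod\pi$. It is the image of a great circle under the area preserving diffeomorphism $(\theta,z)\mapsto(\theta+h(z),z)$. Hence it is a smooth, closed, embedded curve which bisects the area. It is invariant under the half turn $R$ about the $z$-axis. We use the same notation when $h$ is defined only on a subinterval.

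Conversely, suppose that $X(r)$ is a smooth immersed curve with $X(-r)=RX(r)$, that $X(0)$ is the north pole, and that $\tau<0$ for $r>0$. Then $(x+iy)/r$ and $z$ are smooth even functions of $r$, hence smooth functions of $r^2$ \cite{Wh}. At $r=0$ we have $(x+iy)/r\ne0$ and $z_{rr}\neq0$. So the curve has the form $\Gamma(h)$, with $h$ smooth up to $z=1$. The same applies at the south pole, and to smooth families.

On $\Gamma(h)$ we have $\cot\beta=(1-z^2)h_z$. So \eqref{eq:beta} gives $\kappa=-\tau Q[h]$, where
\[
Q[h]=\partial_z\arctan\big((1-z^2)h_z\big)-zh_z .
\]
Since $\langle\partial_\theta,\nor\rangle=-\tau$, the curves $\Gamma(h(\cdot,t))$ move by curve shortening, up to reparametrisation, precisely when
\begin{equation}
\label{eq:h}
h_t=Q[h].
\end{equation}
Note that $|\kappa|\le|Q[h]|$, and that $Q[h]=-3h_z$ at $z=1$. If $h_z=1/m$, then
\begin{equation}
\label{eq:Qm}
Q[h]=-\frac{(1-z^2)m_z+2zm}{m^2+(1-z^2)^2}-\frac zm .
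\end{equation}
If $h$ is odd and non-decreasing, then $ds=\big((1-z^2)^{-1}+(1-z^2)h_z^2\big)^{1/2}dz$ on each of the two branches. An integration by parts shows that the length of $\Gamma(h)$ satisfies
\begin{equation}
\label{eq:length}
0\le L-4\int_0^1\frac{z\,h(z)}{\sqrt{1-z^2}}\,dz\le2\pi .
\end{equation}

We will apply the maximum principle to operators $\partial_t-\mu\partial_z^2-b\partial_z-c$ with $\mu\ge0$, such that $\mu=0$ and $\pm b\le0$ at $z=\pm1$. No boundary condition is needed at $z=\pm1$, because $bv_z\ge0$ at a minimum of $v$ located there. The linearisation of \eqref{eq:h} has this form, with $c=0$ and $b(\pm1)=\mp3$. So \eqref{eq:h} obeys the comparison principle on $[-1,1]$, and also on $[0,1]$ given an ordering at $z=0$.

\begin{lemma}
\label{lem:twist}
Let $h_0$ be smooth, odd and non-decreasing on $[-1,1]$. The flow starting from $\Gamma(h_0)$ exists forever and equals $\Gamma(h(\cdot,t))$ for a smooth solution $h$ of \eqref{eq:h} which is odd and non-decreasing in $z$. The quantities $\max_z|h_t|$ and $e^t\max_zh_z$ are non-increasing. If $h_0$ is linear, then also $|h_t|\le3\max_zh_z$.
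\end{lemma}

\begin{proof}
The flow exists forever because $\Gamma(h_0)$ bisects the area. Parametrise by $r\in\RR/2\pi\mathbb Z$ so that initially $X(-r)=RX(r)$ and $X(0)$ is the north pole. This symmetry persists by uniqueness. So the points $r=0,\pi$ stay at the poles, where $\tau=0$. By \eqref{eq:evol} and the strong maximum principle, $\tau$ stays negative on $(0,\pi)$. Thus the curves have the form $\Gamma(h)$.

The function $-h(-z,t)$ also solves \eqref{eq:h}, so $h$ is odd. Since $h_t$ solves the linearised equation, $\max|h_t|$ is non-increasing.

Put $p=h_z$, $\omega=(1-z^2)p$ and $\mu=(1-z^2)/(1+\omega^2)$. Differentiating \eqref{eq:h} gives
\[
p_t=\mu p_{zz}-z\Big(1+\frac4{1+\omega^2}\Big)p_z-\Big(1+\frac2{1+\omega^2}+\frac{2(1-z^2)\omega_z^2}{(1+\omega^2)^2}\Big)p .
\]
Hence $p\ge0$, and $e^t\max p$ is non-increasing.

If $p$ is initially constant, then $q=p_t$ is initially non-positive. It solves $q_t=(\mu q)_{zz}-(zq)_z$, whose first order coefficient is $\mp5$ at $z=\pm1$, so it stays non-positive. Then $h_t$ is odd and monotone in $z$, whence $|h_t|\le|h_t(1,t)|=3p(1,t)$.
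\end{proof}

\subsection{Intersection numbers}

We use Angenent's zero number theorem \cite{An88}. It states that if $F$ solves a linear parabolic equation with smooth coefficients on $[0,1]\times[0,T]$, and never vanishes at the end points of $[0,1]$, then the number of zeros of $F(\cdot,t)$ is finite for $t>0$ and non-increasing. The next lemma is a version for arcs of his intersection principle \cite{An91}.

\begin{lemma}
\label{lem:sturm}
Let $h$ be a smooth solution of \eqref{eq:h} on $[-\delta,1]\times[0,T]$. Let $I(t)\subset\{z>-\delta\}$ be an arc of a solution $\gamma_t$, whose end points move smoothly and never lie on $\Gamma(h(\cdot,t))$. Suppose that $I(0)$ is transverse to $\Gamma(h(\cdot,0))$. Then the number of points of $I(t)$ on $\Gamma(h(\cdot,t))$ is non-increasing on $[0,T]$.
\end{lemma}

\begin{proof}
Let $f=y\cos h-x\sin h$. Its differential on $\sphere^2$ is non-zero wherever $f=0$. Along any solution of \eqref{eq:csf}, the function $F=f(X,t)$ satisfies
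\[
F_t-F_{ss}=f_t-\nabla^2f(\tang,\tang).
\]
Regard the right hand side as a function on the unit tangent bundle. It vanishes where $f=df(\tang)=0$, since $\{f=0\}$ is itself a solution. At such points $f$ and $df(\tang)$ have independent differentials. By Taylor's theorem and a partition of unity, the right hand side therefore equals $b\,df(\tang)+cf$ with $b,c$ smooth. So $F_t=F_{ss}+bF_s+cF$. Reparametrise $I(t)$ over $[0,1]$ and apply the zero number theorem. Transversality keeps the count constant near $t=0$.
\end{proof}

\section{Rotating Solitons and the Critical Speed}
\label{sec:solitons}

The soliton $Y_a$ is the curve through the north pole with $\kappa=a\tau$, and \eqref{eq:frenet} then becomes \eqref{eq:ode}. The solution of \eqref{eq:ode} has $z$ even and $\tau,\nu$ odd, so $Y_a$ is invariant under $R$. For as long as $\tau<0$, it is therefore of the form $\Gamma(H)$ with $Q[H]=-a$. Thus $H(z)-at$ solves \eqref{eq:h}. We normalise by $H(1)=0$.

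\begin{prop}
\label{prop:soliton}
The critical speed satisfies $2<a_*\le4/\sqrt3$. Moreover:
\begin{enumerate}
\item If $0<a<a_*$, then $H$ is defined and smooth on $[-\delta,1]$ for some $\delta>0$.
\item If $a\ge a_*$, then $H$ is defined and smooth on $(0,1]$, and $m=1/H'$ satisfies $z/a\le m\le Cz$ and $|m'|\le C$ for some $C=C(a)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $s>0$ we have $\nu<0$. We also have $\tau<0$ for as long as $z\ge0$, because $\tau'=-z$ at a zero of $\tau$, and points with $z=\tau=0$ are equilibria. So there are two cases.

In the first case, $z$ crosses zero transversally. This is an open condition on $a$, and it gives the conclusion of (1). In the second case, $z>0$ for all $s$. Let $\mathcal A$ be the set of such $a$, which is closed in $(0,\infty)$. For $a\in\mathcal A$, the function $\tau$ is integrable with bounded derivative, so $\tau\to0$ as $s\to\infty$. Then $\tau'\to-\lim z$, so $z\to0$ and $\nu\to-1$. Hence $H$ is defined on $(0,1]$, and $m=(1-z^2)\tau/\nu$ is positive and tends to $0$ as $z\to0$.

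\emph{Upper bound.} Suppose that $G$ is smooth on $(0,1]$, that $Q[G]>-a$, and that $G'\to\infty$ as $z\to0$. We claim that $a\in\mathcal A$. At $z=1$ we have $H'=a/3>G'$. If $H'=G'$ at some largest $z<1$, then $H''\ge G''$ there, so $Q[H]\ge Q[G]>-a$, which is absurd. Hence $H'>G'$ throughout. So $H$ cannot be smooth on $[0,1]$, and the claim follows.

Taking for $G$ the profile of a slower soliton shows that $\mathcal A$ contains every number larger than one of its elements. Taking $G=(\log z)/\sqrt3$, for which
\[
Q[G]=-\frac1{\sqrt3}-\frac{\sqrt3\,(1+z^2)}{1+z^2+z^4}>-\frac4{\sqrt3},
\]
shows that $4/\sqrt3\in\mathcal A$.

\emph{Lower bound.} Let $a\in\mathcal A$. The function $w=-\tau/z$ is finite for all $s\geq0$ and satisfies
\[
w'=1+a\nu w+w^2\ge1-aw+w^2 .
\]
Since $w$ does not blow up, $a\ge2$ and $w\le\lambda$, where $\lambda$ is the larger root of $\lambda^2-a\lambda+1=0$. Therefore
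\[
1=a\int_0^\infty\tau^2\,ds=a\int_0^1|\tau|\,dz<\frac{a\lambda}2=\frac{1+\lambda^2}2 ,
\]
the inequality being strict because $w(0)=0$. So $\lambda>1$ and $a>2$. We conclude that $\mathcal A=[a_*,\infty)$ with $2<a_*\le4/\sqrt3$.

\emph{Estimates for $m$.} Let $a\ge a_*$. At $z=1$ we have $zH'=a/3$. Suppose that $zH'=a$ at some largest $z<1$. There the equation $Q[H]=-a$ gives $((1-z^2)H')'=0$, so $H''>0$ and $(zH')'>0$. This contradicts $zH'<a$ to the right of that point. Hence $m\ge z/a$. Now \eqref{eq:Qm} shows that $m'$ is bounded near $z=0$, and $m\le Cz$ follows.
\end{proof}

\section{Ancient Spirals}
\label{sec:spirals}

Our examples are limits of twisted great circles which start further and further in the past.

\begin{lemma}
\label{lem:compact}
Let $h^n$ be solutions as in Lemma \ref{lem:twist}, starting at time $-n$. Suppose that on each compact time interval, $h^n$ and $h^n_t$ are bounded independently of $n$. Then a subsequence converges, locally uniformly in $(-1,1)\times\RR$, to a smooth solution $h$ of \eqref{eq:h} on $[-1,1]\times\RR$.
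\end{lemma}

\begin{proof}
On compact time intervals the curvatures are bounded, and the lengths are bounded by \eqref{eq:length}. The lengths are also at least $2\pi$. The standard interior estimates then bound all derivatives of the curvature. Choose the symmetric parametrisations $X^n$ to have constant speed at time $0$. A subsequence converges smoothly to an immersed solution $X$, defined for all $t\in\RR$, with $X(-r)=RX(r)$ and $\tau\le0$ on $(0,\pi)$. This arc joins the two poles, so $\tau$ does not vanish identically at any time. By the strong maximum principle, $\tau<0$ on $(0,\pi)$. So the limit has the form $\Gamma(h)$, and in particular it is embedded. Since $h^n(0,t)=0$, the functions $h^n$ converge to $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Fix $a\ge a_*$, and let $H$ and $m$ be as in Proposition \ref{prop:soliton}. Then $H(z)\ge a\log z$, and $H\to-\infty$ as $z\to0$. Extend $H$ smoothly to $(0,2]$ with $H'>0$.

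\emph{Barriers.} For $0<z\le1$ and $t\le0$, put
\[
h^-=H(z)-at,\qquad h^+=H(z+e^t)-at+Ke^t .
\]
The function $h^-$ solves \eqref{eq:h}. The function $h^+$ is a barrier in the style of Fife and McLeod \cite{FM}. It is smooth up to $z=0$, where it is non-negative. To see that it is a supersolution for large $K$, let
\[
B(z,\zeta)=\frac{(1-z^2)m'(\zeta)+2zm(\zeta)}{m(\zeta)^2+(1-z^2)^2},\qquad 0\le z\le\zeta\le2,\quad\zeta>0 .
\]
The denominator is bounded below, so $B$ is uniformly Lipschitz in $z$. With $\zeta=z+e^t$, equation \eqref{eq:Qm} gives
\[
h^+_t-Q[h^+]=\big(B(z,\zeta)-B(\zeta,\zeta)\big)+\Big(B(\zeta,\zeta)+\frac{\zeta}{m(\zeta)}-a\Big)+Ke^t .
\]
The first bracket is $O(e^t)$. The second vanishes for $\zeta\le1$, and is $O(\zeta-1)=O(e^t)$ otherwise. So the right hand side is positive for a suitable $K$.

\emph{Initial data.} Define $\varepsilon_n\in(0,e^{-n}]$ by $H(\varepsilon_n)=-an$. Fix a smooth even function $\varphi$ with $\varphi(\xi)=|\xi|$ for $|\xi|\ge1$ and $\frac12\le\varphi\le1$ on $[-1,1]$. Put
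\[
m_n(z)=m\big(\varepsilon_n\varphi(z/\varepsilon_n)\big),\qquad h^n(z,-n)=\int_0^z\frac{d\xi}{m_n(\xi)} .
\]
For $|z|\ge\varepsilon_n$ we have $|Q[h^n]|=a$ at time $-n$. For $|z|\le\varepsilon_n$ we have $|m_n'|\le C$ and $1/m_n\le2a/\varepsilon_n$, so \eqref{eq:Qm} bounds $Q[h^n]$ there too. By Lemma \ref{lem:twist}, $|h^n_t|\le C$ at all later times, with $C$ independent of $n$.

At time $-n$ we have $0\le h^n\le2a$ and $h^-\le0\le h^+$ on $(0,\varepsilon_n]$. On $[\varepsilon_n,1]$ we have $h^n=h^-+h^n(\varepsilon_n,-n)$. Thus $h^-\le h^n\le h^++2a$ initially. Since $h^n(0,t)=0$, the comparison principle preserves these inequalities for $-n\le t\le0$.

\emph{The limit.} Lemma \ref{lem:compact} gives a solution with uniformly bounded curvature such that
\[
a|t|+a\log z\le h(z,t)\le a|t|+C\qquad(0<z\le1,\ t\le0).
\]
By \eqref{eq:length}, $L(t)=4a|t|+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fill}]
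Take $h^n(z,-n)=e^nz$. By Lemma \ref{lem:twist},
\[
0\le h^n_z\le e^{-t},\qquad|h^n_t|\le3e^{-t}.
\]
So Lemma \ref{lem:compact} gives a limit $h$, with $h\le e^{-t}z$ for $z\ge0$. We show that
\begin{equation}
\label{eq:asymptotic}
e^th(z,t)\to z\quad\text{uniformly on $[-1,1]$ as }t\to-\infty .
\end{equation}

Given $\varepsilon\in(0,1)$, choose a smooth concave function $G$ on $[0,1]$ with $G(z)=z$ on $[0,1-\varepsilon]$, $G'>0$ on $[0,1)$ and $G'(1)=0$. Then $z-\varepsilon\le G\le z$ and $G-zG'\ge0$. Put $g=(1-z^2)G'$. At $z=1$ we have $g'=0$ and $G-zG'>0$, so there is $z_0<1$ with
\[
|g'|\le G-zG'\quad\text{on }[z_0,1].
\]
On $[0,z_0]$ the function $g$ is positive, and near $0$ we have $g'=-2z$ and $G=z$. So there is $K>0$ with
\[
|g'|\le Kg^2G\quad\text{on }[0,z_0].
\]
For $e^{-2t}>K$, let $A(t)=(e^{-2t}-K)^{1/2}$. Then $A'=-A-K/A$, and
\[
(AG)_t-Q[AG]=-A(G-zG')-\frac KA\,G-\frac{Ag'}{1+A^2g^2}\le0 .
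\]
Indeed, the last term is dominated by the first on $[z_0,1]$ and by the second on $[0,z_0]$. For large $n$ we have $AG\le h^n$ at $t=-n$, with equality at $z=0$ for all $t$. Hence $AG\le h^n$ on $[0,1]$ for as long as $A$ is defined, and the same holds for $h$. Since $e^tA\to1$ and $\varepsilon$ is arbitrary, \eqref{eq:asymptotic} follows.

Now fix $\varepsilon>0$. By \eqref{eq:asymptotic}, for all sufficiently negative $t$ the function $h(\cdot,t)$ increases by more than $\pi$ over each interval of length $\varepsilon$. So $\Gamma(h(\cdot,t))$ meets every meridian within every band of height $\varepsilon$. This is the claimed Hausdorff convergence. Finally, \eqref{eq:length} gives $e^tL(t)\to4\int_0^1z^2(1-z^2)^{-1/2}dz=\pi$.
\end{proof}

\section{Length Estimates for Long Curves}
\label{sec:loss}

We now return to arbitrary closed, embedded solutions. The following estimate says that a long curve cannot shorten at a rate much below $4a_*$.

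\begin{theorem}[Loss of Length]
\label{thm:loss}
Given $0<a<a_*$ and $M>0$, there is a constant $C=C(a,M)$ with the following property. For each $\bar T>0$ there is $L_0=L_0(a,M,\bar T)$ such that every closed, embedded solution on $[0,T]$ with
\[
T\le\bar T,\qquad E(0)\le M,\qquad E(T)\le M,\qquad L(0)\ge L_0
\]
satisfies $L(0)-L(T)\ge4aT-C$.
\end{theorem}

The point is that $C$ does not depend on $\bar T$. Throughout this section we write $L=L(0)$ and take $L$ large. Constants $C$ depend only on $a$ and $M$, while constants $\bar C$ may also depend on $\bar T$. The symbol $o(1)$ refers to $L\to\infty$ with $a,M,\bar T$ fixed. We may assume that $L(0)-L(T)\le4a\bar T$, as otherwise there is nothing to prove.

An \emph{arc} is an interval of the parameter circle, carried along by \eqref{eq:csf}. We write $|I|_t$ for its length at time $t$, and
\[
D(I)=|I|_0-|I|_T=\int_0^T\!\!\int_I\kappa^2\,ds\,dt
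\]
for the length it loses. Fix $H$ and $\delta$ as in Proposition \ref{prop:soliton}(1), and decrease $\delta$ so that $\delta\le\frac14$ and $\delta\max|H'|\le\frac14$.

We first show that an arc which loses little length hardly moves.

\begin{lemma}
\label{lem:move}
If $|I|_0\ge1$ and $D=D(I)$, then for $P\in I$ and $t\in[0,T]$,
\[
|X(P,t)-X(P,0)|\le\max\{8D,\,4(DT)^{1/3}\}.
\]
\end{lemma}

\begin{proof}
Let $d\le2$ be the left hand side, and suppose that $d>8D$. Choose an arc $J\subset I$ containing $P$ with $|J|_0=d/4$. Its length never exceeds $d/4$, so at time $t$ each of its points has been displaced by at least $d/2$. Also $|J|_T\ge d/4-D\ge d/8$. Integrate the displacement against the length element at time $T$, which is no larger than at earlier times. This gives
\[
\frac{d^2}{16}\le\int_0^T\!\!\int_J|\kappa|\,ds\,dt\le\Big(\frac{DTd}4\Big)^{1/2},
\]
and so $d^3\le64DT$.
\end{proof}

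Next we find an equator which short arcs essentially cannot cross. Put $\eta=L^{-1/7}$.

\begin{lemma}[Choice of equator]
\label{lem:equator}
After a rotation of $\sphere^2$, the curve $\gamma_0$ misses the poles, and at every time $t\in[0,T]$ each arc of length at most $L^{1/4}$ lies in $\{z>-\eta\}$ or in $\{z<\eta\}$.
\end{lemma}

\begin{proof}
There are $\lfloor L^{2/3}\rfloor$ non-overlapping arcs of initial length $L^{1/3}$. One of them, $\Sigma$, satisfies
\[
D(\Sigma)+\int_\Sigma\kappa^2ds\Big|_{t=0}\le\bar CL^{-2/3}.
\]
Since $\nor_s=-\kappa\tang$, at time $0$ the normal varies by at most $\bar CL^{-1/6}$ along $\Sigma$. Rotate so that $|\nor-e_3|\le\bar CL^{-1/6}$ on $\Sigma$ and $\pm e_3\notin\gamma_0$. Then $|z|=|\langle X,e_3-\nor\rangle|\le\bar CL^{-1/6}$ and $\theta_s\ge\frac34$ on $\Sigma$ at time $0$. By Lemma \ref{lem:move}, points of $\Sigma$ move by at most $\bar CL^{-2/9}$. So at all times $\Sigma$ lies in $\{|z|<\eta\}$, and $\theta$ increases by at least $\frac12L^{1/3}$ from one end of $\Sigma$ to the other.

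If the lemma fails at time $t$, there is an arc $J$ of length at most $L^{1/4}$ which runs from $z=\eta$ to $z=-\eta$ inside the band $\{|z|\le\eta\}$. Along $J$, the angle $\theta$ varies by at most $2L^{1/4}$. In the universal cover of the band, a lift of $J$ separates the two ends, and some lift of $\Sigma$ starts on one side of it and finishes on the other. So $J$ and $\Sigma$ meet. As $\gamma_t$ is embedded, they overlap in the parameter circle. The end points of $J$ are not in $\Sigma$, so $\Sigma\subset J$. This contradicts the two estimates for the variation of $\theta$.
\end{proof}

The conclusion of Lemma \ref{lem:equator} is invariant under the reflections $z\mapsto-z$ and $\theta\mapsto-\theta$. Hence the next two lemmas remain valid after either reflection. Put
\[
\varrho=(z^2+\tau^2)^{1/2}=(1-\nu^2)^{1/2},\qquad u=\theta-H(z),
\]
and call an arc \emph{flat} at time $t$ if $\varrho<\delta$ along it.

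\begin{lemma}
\label{lem:flat}
Let $t\in\{0,T\}$.
\begin{enumerate}
\item After removing at most $C$ arcs of length $4\pi$ from $\gamma_t$, the remaining arcs are flat.
\item On a flat arc $J$ with $|J|_t\le L^{1/4}$, the derivative $u_s$ has the sign of $\nu$ and $|u_s|\ge\frac12$. The total change of $u$ along $J$ differs in absolute value from $|J|_t$ by at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $z_{ss}+z=\kappa\nu$, for $0\le\sigma\le2\pi$ we have
\[
|z(s+\sigma)-z(s)\cos\sigma-\tau(s)\sin\sigma|\le\int_s^{s+2\pi}|\kappa| .
\]
The function $z(s)\cos\sigma+\tau(s)\sin\sigma$ takes both values $\pm\varrho(s)$. So Lemma \ref{lem:equator} gives $\varrho(s)\le\eta+\int_s^{s+2\pi}|\kappa|$, and hence
\begin{equation}
\label{eq:rho}
\varrho(s)^2\le2\eta^2+4\pi\int_s^{s+2\pi}\kappa^2 .
\end{equation}
Where $\varrho(s)\ge\delta$, the last integral is at least $\delta^2/8\pi$. A maximal $2\pi$-separated set of such points therefore has at most $8\pi M/\delta^2$ elements. This proves (1).

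On a flat arc, $|\theta_s|\ge|\nu|\ge\frac34$ and $|H'(z)\tau|\le\frac14$, which gives the assertions about $u_s$. Also $\big||\theta_s|-1\big|\le2\varrho^2$, and by \eqref{eq:rho},
\[
\int_J\varrho^2ds\le2\eta^2L^{1/4}+8\pi^2M\le C .
\]
Since $H$ is bounded, (2) follows.
\end{proof}

We can now measure length by counting intersections with the soliton. For an arc $I\subset\{z>-\delta\}$, let $n_t(I,\alpha)$ be the number of its points which lie on $\Gamma(H+\alpha)$ at time $t$.

\begin{lemma}[Length and intersections]
\label{lem:count}
Let $t\in\{0,T\}$, and let $I$ be an arc which at time $t$ lies in $\{z>-\delta\}$ and has length at most $L^{1/4}$. Then
\[
\pi\,n_t(I,\alpha)\ge|I|_t-C\quad\text{for every }\alpha .
\]
If $t=0$, there is an $\alpha$ for which all the intersections are transverse and $\pi\,n_0(I,\alpha)\le|I|_0+C$.
\end{lemma}

\begin{proof}
Away from the pole, the intersections are the solutions of $u\equiv\alpha\pmod\pi$. By Lemma \ref{lem:flat}(1), $I$ consists of at most $C$ flat arcs and at most $C$ arcs of length at most $4\pi$. The first assertion follows by applying Lemma \ref{lem:flat}(2) to the flat arcs.

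At time $0$ the curve misses the pole, so
\[
\int_0^\pi n_0(I,\alpha)\,d\alpha=\int_I|u_s|\,ds .
\]
The flat arcs contribute at most $|I|_0+C$ to the right hand side. Let $J$ be one of the other arcs. Multiply \eqref{eq:beta} by the sign of $\cos\beta$, which is the sign of $\theta_s$. The left hand side becomes the derivative of $\arcsin(\sin\beta)$ almost everywhere, so
\[
\int_Jz|\theta_s|\,ds\le\pi+\int_J|\kappa|\,ds\le C .
\]
For $z\ge-\frac14$ we have $|\theta_s|\le2z|\theta_s|+3$. Hence $\int_J|u_s|\,ds\le C$. Thus $\pi\,n_0(I,\alpha)\le|I|_0+C$ for a set of $\alpha$ of positive measure, and by Sard's theorem one of these gives transverse intersections.
\end{proof}

\begin{lemma}[Two folds]
\label{lem:folds}
There are two disjoint arcs, each with the following properties. The arc $I$ has $|I|_0\le L^{1/4}$. It begins and ends with disjoint arcs $B_-$ and $B_+$ of initial length $2(a\bar T+\pi)$, which satisfy $D(B_\pm)=o(1)$. At time $0$ the arcs $B_-$ and $B_+$ are flat, and $\nu$ has opposite signs on them.
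\end{lemma}

\begin{proof}
Consider the flat arcs of $\gamma_0$ given by Lemma \ref{lem:flat}(1), and call one \emph{long} if its length is at least $L^{1/5}$. The complement of the long arcs has length at most $CL^{1/5}$. On each long arc, $\nu$ has a fixed sign and $|\nu|\ge\frac34$. By \eqref{eq:stokes}, both signs occur. So, going once around the curve, there are at least two gaps between consecutive long arcs across which the sign changes.

Take such a gap, and consider the portions of length $\frac13L^{1/5}$ of the two long arcs adjacent to it. The total loss of length is at most $4a\bar T$. So each portion contains an arc $B_\pm$ of the required length with $D(B_\pm)\le\bar CL^{-1/5}$. Let $I$ run from $B_-$ across the gap to $B_+$. Then $|I|_0\le CL^{1/5}\le L^{1/4}$, and different gaps give disjoint arcs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loss}]
It suffices to show that each arc $I$ of Lemma \ref{lem:folds} satisfies $D(I)\ge2aT-C$.

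By Lemma \ref{lem:equator}, after reflecting in $z$ if necessary, $z>-\eta$ on $I$ at time $0$. After reflecting in $\theta$ if necessary, $\nu>0$ on $B_-$ and $\nu<0$ on $B_+$ at time $0$. By Lemma \ref{lem:move}, points of $B_\pm$ move by $o(1)$ during $[0,T]$. In particular $z\ge-o(1)$ at the end points of $I$. Since $e^{-t}z$ solves the heat equation along the curve, the maximum principle shows that $I\subset\{z>-\delta\}$ at all times in $[0,T]$.

Let $I'$ be the part of $I$ between $B_-$ and $B_+$. By Lemma \ref{lem:count}, we can choose $\alpha$ with transverse intersections and
\[
\pi\,n_0(I',\alpha)\le|I'|_0+C .
\]
We compare $\gamma_t$ with the rotating arc $W_t=\Gamma(H+\alpha-at)$. Away from the pole, this is the set $u+at\equiv\alpha\pmod\pi$.

To keep the end points of our arc off $W_t$, we let them move with it. Let $U$ be the function $u$ on $B_\pm$ at time $0$. By Lemma \ref{lem:flat}(2), on each of $B_\pm$ it decreases, at rate at least $\frac12$, in the direction away from $I'$. So it decreases by at least $a\bar T+\pi$ in total. Let $P_\pm(0)$ be the point of $B_\pm$ closest to $I'$ at which $U\equiv\alpha+\frac\pi2\pmod\pi$. For $t\in[0,T]$, define $P_\pm(t)\in B_\pm$ by
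\[
U(P_\pm(t))=U(P_\pm(0))-at .
\]
Points of $B_\pm$ move by $o(1)$, so at $P_\pm(t)$ and time $t$ we have
\[
u+at\equiv\alpha+\frac\pi2+o(1)\pmod\pi .
\]
Thus $P_\pm(t)$ never lies on $W_t$.

Let $I(t)\subset I$ be the arc from $P_-(t)$ to $P_+(t)$. At time $0$, the arc $I(0)$ has at most two more intersections with $W_0$ than $I'$ has, and these are transverse. Lemmas \ref{lem:count} and \ref{lem:sturm} now give
\[
|I(T)|_T\le\pi\,n_T(I(T),\alpha-aT)+C\le\pi\,n_0(I(0),\alpha)+C\le|I'|_0+C .
\]
On the other hand, $U$ changes by at least $aT$ along each of the two components of $I(T)\setminus I'$. By Lemma \ref{lem:flat}(2),
\[
|I(T)|_0\ge|I'|_0+2aT-C .
\]
Subtracting, we obtain $D(I)\ge D(I(T))\ge2aT-C$.
\end{proof}

\section{Ancient solutions below the threshold are round}
\label{sec:round}

It remains to find time intervals to which Theorem \ref{thm:loss} applies.

\begin{prop}
\label{prop:bounded}
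If a closed, embedded ancient solution satisfies
\[
\liminf_{t\to-\infty}\frac{L(t)}{|t|}<4a_*,
\]
then $L(t)$ is bounded.
\end{prop}

\begin{proof}
Suppose not. Since $L$ is monotone, $L(t)\to\infty$ as $t\to-\infty$. Choose $c$ and $a$ with
\[
\liminf_{t\to-\infty}\frac{L(t)}{|t|}<c<4a<4a_* .
\]
Fix a time $t_0$ at which the solution is defined, and let $t_j$ minimise $L(t)+ct$ on $[t_0-j,t_0]$. This function is unbounded below, so $t_j\to-\infty$. By minimality,
\begin{equation}
\label{eq:record}
\int_{t_j}^{t_j+T}E\,dt=L(t_j)-L(t_j+T)\le cT\qquad\text{for }0\le T\le t_0-t_j .
\end{equation}
In particular $E(t_j)\le c$ for large $j$.

Let $C=C(a,2c)$ be the constant of Theorem \ref{thm:loss}, and fix $\bar T>2C/(4a-c)$. For large $j$, by \eqref{eq:record} there is $T_j\in[\bar T/2,\bar T]$ with $E(t_j+T_j)\le2c$. Also $L(t_j)\ge L_0(a,2c,\bar T)$ for large $j$. Theorem \ref{thm:loss} on $[t_j,t_j+T_j]$, together with \eqref{eq:record}, gives
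\[
4aT_j-C\le cT_j .
\]
This contradicts the choice of $\bar T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:bounded}, $\lim_{t\to-\infty}L(t)<\infty$. By \cite[Corollary 1.3]{CM}, a closed, embedded ancient solution on $\sphere^2$ with this property is either a stationary equator, or an equator shrinking along circles of latitude.
\end{proof}

\end{document}
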